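# Odd cycles are extremal among graphs of large odd girth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g$ be a sufficiently large odd integer, and let $G$ be an $n$-vertex graph with no odd cycle shorter than $g$. We prove that $G$ can be made bipartite by deleting at most $n^2/g^2$ edges. This answers a question of Erdős for all large $g$. We also prove that the sum of the extreme adjacency eigenvalues of $G$, and its least signless Laplacian eigenvalue, are both at most $(2-2\cos(\pi/g))\,n/g$. In all three bounds, equality holds exactly for balanced blow-ups of $C_g$. One ingredient is a general principle that transfers bounds from the signless Laplacian to the adjacency spectrum. Combined with a recent theorem of Cai, Chen and Zhang, it gives the sharp bound $\lambda_1+\lambda_n\le 7n/50$ for all triangle-free graphs.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n\ge1$ vertices, degrees $d(v)$, and adjacency eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Its *odd girth* is the length of a shortest odd cycle, and is infinite if $G$ is bipartite. Three standard quantities measure how far $G$ is from being bipartite:

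- the least number $\operatorname{bip}(G)$ of edges whose deletion makes $G$ bipartite;
- the sum $\lambda_1+\lambda_n$;
- the least signless Laplacian eigenvalue
$$q(G)=\min_{0\ne f\in\mathbb C^V}\frac{\sum_{uv\in E}|f_u+f_v|^2}{\sum_{v\in V}|f_v|^2}.$$

A *blow-up* of a graph replaces vertices by nonempty independent sets and edges by complete bipartite graphs. It is *balanced* if these sets have equal size. For odd $g$, put $\sigma_g=2-2\cos(\pi/g)$. The balanced blow-up of $C_g$ with classes of size $k=n/g$ satisfies
$$\operatorname{bip}=\frac{n^2}{g^2},\qquad q=\lambda_1+\lambda_n=\sigma_g\frac ng .$$
Indeed, deleting the $k^2$ edges between two consecutive classes makes it bipartite, and each edge lies in only $k^{g-2}$ of its $k^g$ transversal $g$-cycles. It is $2k$-regular, and its nonzero eigenvalues are $2k\cos(2\pi j/g)$.

### Previous results

**Edge deletion.** Erdős [9] asked whether every graph on $gk$ vertices with odd girth at least $g$ can be made bipartite by deleting $k^2$ edges. The case $g=5$ is his well-known $n^2/25$ conjecture, for which Balogh, Clemen and Lidický [2] proved the bound $n^2/23.5$. For general $g$, Bollobás, Erdős, Simonovits and Szemerédi [4] proved $\operatorname{bip}(G)=O(n^2/g)$. Komlós [12] obtained the correct order $O(n^2/g^2)$.

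**Adjacency eigenvalues.** Let $\gamma_g$ be the supremum of $(\lambda_1+\lambda_n)/n$ over graphs of odd girth at least $g$. Csikvári [8] proved $\gamma_5\le3-2\sqrt2$, extending Brandt's result [5] for regular graphs. Abiad, Taranchuk and van Veluw proved $\gamma_g=O(1/g)$, and Yip proved $\gamma_g=O(g^{-3}\log^3g)$; see [14] for both results.

The best previous asymptotic bound is Wang's $\gamma_g=O(g^{-3}\log^2g)$ [14]. Wang also showed that the moment constraints used in these proofs cannot remove the logarithms, and proved the bound $12/((g-1)(g-2)(g-3))$ for regular graphs. That paper asks whether $\gamma_g=O(g^{-3})$, and conjectures that odd cycles are asymptotically extremal among regular graphs.

**The signless Laplacian.** For triangle-free graphs, Balogh, Clemen, Lidický, Norin and Volec [3] proved $q\le15n/94$. Cai, Chen and Zhang [7] obtained the sharp bound $q\le7n/50$. Zhou [15] proved $q<0.0569n$ for odd girth at least $7$. The problem for large odd girth was raised by Abiad, Kumar and Pragada; see [14, 15].

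### New results

We solve all three problems when $g$ is large. No relation between $n$ and $g$ is assumed.

**Theorem 1.** *There is an absolute constant $g_0$ with the following property. If $g\ge g_0$ is odd and $G$ is an $n$-vertex graph of odd girth at least $g$, then*

*(a) $\operatorname{bip}(G)\le n^2/g^2$;*

*(b) $q(G)\le\sigma_g\,n/g$;*

*(c) $\lambda_1+\lambda_n\le\sigma_g\,n/g$.*

*In each case, equality holds if and only if $G$ is a balanced blow-up of $C_g$.*

Thus $\gamma_g=\sigma_g/g\sim\pi^2/g^3$ for all large odd $g$. This answers Wang's question, and proves the conjecture on odd cycles in exact form and without regularity.

Parts (b) and (c) fail for $g=5$ and $g=7$, as the Higman–Sims graph and the folded $7$-cube show. Our $g_0$ is effective, but we have not computed it. In particular, we do not settle the $n^2/25$ conjecture.

For an individual irregular graph, $q$ and $\lambda_1+\lambda_n$ are not comparable. Nevertheless, (c) follows from (b) by the next theorem.

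**Theorem 2.** *Let $\mathcal F$ be a class of graphs closed under induced subgraphs and blow-ups. Suppose that $q(H)\le\beta|V(H)|$ for all $H\in\mathcal F$. If $G\in\mathcal F$ has $n$ vertices and $x$ is a nonnegative unit eigenvector for $\lambda_1$, then*
$$\lambda_1+\lambda_n\le\beta\Big(\sum_vx_v\Big)^2\le\beta n.$$

The computer-assisted theorem of [7] states that $q(H)\le\frac7{50}|V(H)|$ for every triangle-free graph $H$. Combining it with Theorem 2 gives the following result, stated in [7] for regular graphs only. Nothing else in this paper depends on [7].

**Corollary 3.** *Every triangle-free graph satisfies $\lambda_1+\lambda_n\le7n/50$. The Higman–Sims graph, with $n=100$, $\lambda_1=22$ and $\lambda_n=-8$, attains equality. Hence $\gamma_5=7/50$.*

### Outline

We give the edges lengths that depend on the degrees of their endpoints, and take a shortest odd cycle $C$ in this metric. The first Fourier coefficient of the distances to points of $C$ maps the graph to the plane. Adjacent vertices go to nearly opposite points, and the $m$ vertices with a neighbour on $C$ go close to the unit circle.

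We colour the vertices outside a random disc by a random line, and colour those inside by induction. This leaves at most
$$\big(m^2+1.94\,m(n-m)+(n-m)^2\big)/g^2$$
monochromatic edges. The induction closes because $\sqrt{1+\pi^2/4}<2$. The same construction supplies a test vector for $q$.

Several tools have known sources. Counting neighbours of a shortest odd cycle goes back to Andrásfai, Erdős and Sós [1], and is used in [14] for regular graphs. Maps built from distance functions are standard in metric filling problems [6, 11]. Rounding by a random line is due to Goemans and Williamson [10]. The proof of Theorem 2 optimizes over vertex weights in the spirit of Motzkin and Straus [13].

## 2. The main proposition

In Sections 2–5, $g$ is odd and larger than a suitable absolute constant. All implied constants are absolute. Put $h=\pi/g$.

Given $F:V\to\mathbb C$, write $r_v=|F_v|$. For an edge $uv$, put
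$$y_{uv}=|F_u+F_v|/h.$$
If $F_uF_v\ne0$, define $\alpha_{uv}$ so that $h\alpha_{uv}\in[0,\pi]$ is the angle between $F_u$ and $-F_v$. The law of cosines gives
$$h^2y_{uv}^2=(r_u-r_v)^2+4r_ur_v\sin^2(h\alpha_{uv}/2).$$
If $y_{uv}\le3$ and $r_u,r_v\ge0.01$, it follows that $h\alpha_{uv}=O(1/g)$, and so
$$\Big(\frac{r_u-r_v}{h}\Big)^2+r_ur_v\,\alpha_{uv}^2\le\big(1+O(g^{-2})\big)y_{uv}^2.\tag{1}$$

For $M\subseteq V$, let $E_1$ be the set of edges meeting $M$, and let $E_2=E\setminus E_1$. Write $d_M(v)$ for the number of neighbours of $v$ in $M$.

**Proposition 4.** *Let $p\in[1,2]$, and let $G$ be a nonbipartite graph of odd girth at least $g$. There are a set $M\subseteq V$ of size $m\ge1$, a map $F:V\to\mathbb C$, and numbers $a_v\ge0$ with the following properties.*

*(i) Every edge has $y_{uv}\le3$. Every vertex in $M$, or with a neighbour in $M$, has $r_v>0.99$.*

*(ii) Every $uv\in E_2$ has $y_{uv}^p\le a_u+a_v$. Every vertex has $d(v)a_v\le1.01\,m/g$.*

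*(iii) We have*
$$\sum_{uv\in E_1}\alpha_{uv}^p\le\frac{m^2}{g}+\sum_{v\notin M}d_M(v)a_v+0.01\,\frac{m(n-m)}{g}.$$

*(iv) If $M=V$ and equality holds in (iii), then $G$ is a balanced blow-up of $C_g$.*

## 3. Proof of Proposition 4

### 3.1 A metric determined by the degrees

For a parameter $w>0$, define
$$s_v=\frac{d(v)}{2w},\qquad\rho_v=e^{(1-s_v)/p}\in(0,e],\qquad\ell_{uv}=\frac{\rho_u+\rho_v}{2}.$$
In this section, the *length* of a walk in $G$ is the sum of $\ell$ over its edges. For a closed walk, this equals the sum of $\rho$ over its vertices, counted with multiplicity.

The minimum length of an odd cycle is continuous in $w$. It tends to $0$ as $w\to0$, and to a limit of at least $e^{1/p}g>g$ as $w\to\infty$. **Fix $w$ so that this minimum equals $g$.** Then every closed walk with an odd number of edges has length at least $g$.

Set $a_v=\rho_v^p/2$. Convexity and the inequality $se^{1-s}\le1$ give
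$$\ell_{uv}^p\le a_u+a_v,\qquad d(v)a_v=w\,s_ve^{1-s_v}\le w.\tag{2}$$

Let $C=c_1\dots c_N$ be an odd cycle of length $g$, and extend its indices periodically to $\mathbb Z$. Write $\rho_i=\rho_{c_i}$ and $s_i=s_{c_i}$. Define $t_i$ by $t_0=0$ and $t_{i+1}-t_i=\ell_{c_ic_{i+1}}$, so that $t_{i+N}=t_i+g$.

**Let $M$ be the set of vertices with a neighbour on $C$.** It contains $V(C)$.

The minimality of $C$ has the following consequence.

**(S)** Suppose $i<k<i+N$. If a walk from $c_i$ to $c_k$ has a number of edges congruent to $k-i$ modulo $2$, then the sum of $\rho$ over its interior vertices is at least $\rho_{i+1}+\dots+\rho_{k-1}$.

Otherwise, substituting this walk for the arc $c_i\dots c_k$ would give an odd closed walk of length less than $g$.

### 3.2 A map to the plane

Let $X$ be the bipartite double cover of $G$. Its vertex set is $V\times\mathbb Z_2$, and $(u,\varepsilon)$ is joined to $(v,\varepsilon+1)$ whenever $uv\in E$. Regard this edge as a segment of length $\ell_{uv}$. Let $\operatorname{dist}$ be the resulting path distance, truncated at $g$. Let $x\mapsto\bar x$ be the isometry exchanging the two sheets.

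A path from $x$ to $\bar x$ projects to an odd closed walk, so $\operatorname{dist}(x,\bar x)=g$. This also holds when $x$ is an interior point of an edge.

The cycle $C$ lifts to a unit-speed closed curve $\gamma:\mathbb R/2g\mathbb Z\to X$ with
$$\gamma(t_i)=(c_i,\ i\bmod2),\qquad\gamma(t+g)=\overline{\gamma(t)}.$$
Each half of $\gamma$ is therefore a shortest path, and
$$\operatorname{dist}(\gamma(t),\gamma(t'))=|t-t'|\qquad\text{when }|t-t'|\le g.\tag{3}$$
Lifting walks to $X$ and applying (3) gives the next fact.

**(P)** If a walk with $j$ edges and length $L<g$ starts at $c_i$ and ends on $C$, then its endpoint is $c_k$ for an index $k\equiv i+j\pmod2$ with $|t_k-t_i|\le L$.

Put $\omega(t)=\exp(\sqrt{-1}\,ht)$, and define
$$\Phi(x)=-\frac{h^2}{4}\int_0^{2g}\operatorname{dist}(x,\gamma(t))\,\omega(t)\,dt\qquad(x\in X).$$
This map has three properties.

- $\Phi(\bar x)=-\Phi(x)$, since $\omega(t+g)=-\omega(t)$.
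- $\Phi(\gamma(t))=\omega(t)$, by (3) and the identity $\int_{-g}^g|t|\,\omega(t)\,dt=-4/h^2$.
- $\Phi$ is $h$-Lipschitz. Indeed, the component of $\Phi(x)-\Phi(x')$ in any direction $\theta$ is at most
$$\frac{h^2}{4}\operatorname{dist}(x,x')\int_0^{2g}|\cos(ht-\theta)|\,dt=h\operatorname{dist}(x,x').$$

For now, set $F_v=\Phi((v,0))$. We will adjust this map slightly in §3.5. We have
$$F_{c_i}=(-1)^i\omega(t_i),\qquad y_{uv}\le\ell_{uv}\le e\quad(uv\in E).\tag{4}$$
Consequently $r_v=1+O(1/g)$ for every vertex within two edges of $C$. By (1),
$$\alpha_{uv}\le\big(1+O(1/g)\big)\ell_{uv}\qquad(uv\in E_1).\tag{5}$$

Two tasks remain. We must show that $m$ is essentially at least $gw$, and we must absorb the error in (5).

### 3.3 Good vertices

Let $z\in M$, and fix an index $i$ with $c_i$ adjacent to $z$. By (P), each neighbour of $z$ on $C$ is $c_k$ for a unique index $k$ with $|t_k-t_i|<6$, and this index has the parity of $i$. Let $I_z$ be the set of these indices.

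Call the translates $I_z+jN$, $j\in\mathbb Z$, the *blocks* of $z$. They partition $\{k\in\mathbb Z:c_kz\in E\}$. Within one block, all indices have the same parity, and the values $t_k$ differ by less than $12$.

We use the following terms.

- A vertex $v$ is *typical* if $|\rho_v-1|\le0.05$. In that case $s_v\le2$.
- A vertex $c_i$ is *steady* if $c_{i-2},\dots,c_{i+2}$ are all typical.
- A vertex is *good* if it is typical and has at least two steady neighbours on $C$.

**Lemma 5.**

*(a) A good vertex $z$ has exactly two neighbours on $C$, of the form $c_{i-1},c_{i+1}$. Moreover, $\rho_z\ge\rho_i$.*

*Write $V_i$, for $i\in\mathbb Z_N$, for the set of good vertices adjacent to $c_{i-1}$ and $c_{i+1}$.*

*(b) Every edge between good vertices joins $V_i$ to $V_{i+1}$ for some $i$.*

*(c) Every vertex of $G$ has $O(w)$ good neighbours.*

*Proof.* (a) Let $c_j$ be a steady neighbour of $z$, and let $I$ be the block containing $j$. Since $\rho_z\le1.05$, (S) shows that two indices of $I$ cannot have two typical vertices of $C$ strictly between them. Hence $I\subseteq\{j-2,j,j+2\}$, and $I$ does not contain both $j-2$ and $j+2$. This proves the first statement. The second is (S) for the walk $c_{i-1}zc_{i+1}$.

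(b) Let $z\in V_i$ and $z'\in V_k$ be adjacent. Apply (P) to the walk $c_{i-1}zz'c_{k+1}$. It lets us choose integer representatives with $k-i$ odd and $|t_k-t_i|<15$. By symmetry, assume $k>i$. Then (S) gives
$$\rho_i+\dots+\rho_k\le\rho_z+\rho_{z'}\le2.1.$$
Since $c_{i+1}$ is steady, the left side would be at least $3.8$ if $k\ge i+3$. So $k=i+1$.

(c) Suppose $v$ has neighbours in $V_i$ and $V_k$. Then $c_{i+1}$ and $c_{k+1}$ are joined by a walk of length less than $12$. By (P), all vertices $c_{k+1}$ arising in this way lie on one arc of $C$ of length at most $24$. They are typical, so there are $O(1)$ of them, and each has degree at most $4w$. Every good neighbour of $v$ is adjacent to one of them. ∎

Let $B$ be the set of vertices of $M$ that are not good. Write $b=|B|=b_1+b_2$, where $b_1$ counts the typical vertices of $B$ and $b_2$ counts the atypical ones.

### 3.4 The neighbourhood of the cycle is large

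**Lemma 6.** *There is an absolute constant $\eta>0$ such that*
$$gw\le m-\eta b_1+12b/g.$$

*Proof.* A vertex may have many neighbours on $C$, because $C$ need not have the fewest edges among odd cycles. We will select at least $g$ vertices of $C$ so that almost every vertex is adjacent to at most two of them.

*Step 1: cutting the cycle.* Say that $z\in M$ is *split* at an integer $o$ if some block of $z$ contains both an index at most $o$ and an index greater than $o$. Choose $o\in\{1,\dots,N\}$ with probability $(t_{o+1}-t_o)/g$. Each $z$ is then split with probability at most $12/g$. Fix an $o$ at which at most $12b/g$ vertices of $B$ are split, and put
$$W=\{o+1,\dots,o+N\}.$$
At most two blocks of any vertex meet $W$. If the vertex is not split, then every block meeting $W$ is contained in $W$, so only one block meets $W$.

*Step 2: selecting vertices.* Form an unweighted graph $H$ from the path on $\mathbb Z$ as follows. For each block of each $z\in M$, add a new vertex joined to all indices in that block. Each block has a single parity, so $H$ is bipartite.

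Sending $i$ to $c_i$, and each new vertex to the corresponding $z$, is a homomorphism $H\to G$. It takes a path from $o$ to $o+N$ to an odd closed walk. The odd-girth hypothesis therefore gives $\operatorname{dist}_H(o,o+N)\ge g$.

Define the layers
$$L_j=\{i\in W:\operatorname{dist}_H(o,i)=j\}.$$
Consecutive integers are adjacent in $H$, so the nonempty layers are $L_1,\dots,L_J$ for some $J\ge g$. In each $L_j$, *select* an index $i_j$ minimizing $\rho_i$.

Let $k_z$ be the number of selected indices $i$ with $c_iz\in E$. The indices of a block have a common neighbour in the bipartite graph $H$, so they meet at most two layers. Thus $k_z\le4$ always, and $k_z\le2$ if $z$ is not split. Also, $k_z\le2$ for good $z$, by Lemma 5(a).

Let $b_0$ count the vertices $z\in M$ with $k_z\le1$, and put $\Delta=\sum_{j=1}^Js_{i_j}-g$. Double counting gives
$$2w(g+\Delta)=\sum_{z\in M}k_z\le2m-b_0+24b/g.\tag{6}$$

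*Step 3: a lower bound for $\Delta$.* Define
$$\delta_j=\sum_{i\in L_j}\rho_i-1-\log\rho_{i_j}.$$
This is nonnegative, since $\rho-1-\log\rho\ge0$. Using $s_i=1-p\log\rho_i$ and $\sum_{i\in W}\rho_i=g$, we obtain
$$\Delta=(1+p)(J-g)+p\sum_j\delta_j\ \ge\ \sum_j\delta_j\ \ge\ 0.\tag{7}$$

Call $L_j$ *clean* if it is a singleton and $c_{i_j}$ is typical. We claim that
$$1+s_{i_j}=O(\delta_j)\qquad\text{for every unclean layer }L_j.\tag{8}$$
If $c_{i_j}$ is atypical, this holds because $(\rho-1-\log\rho)/(1+|\log\rho|)$ is bounded away from zero on $(0,e]\setminus[0.95,1.05]$. If $c_{i_j}$ is typical, then $|L_j|\ge2$. The choice of $i_j$ then gives $\delta_j\ge\rho_{i_j}\ge0.95$, while $s_{i_j}\le2$. This proves (8).

*Step 4: bounding $b_1$.* Let $U$ be the number of unclean layers. Suppose that $i$ is selected and $c_i$ is not steady. Then some $c_k$ with $|k-i|\le2$ is atypical, and in particular $U\ge1$. If $k\in W$, the layer number of $i$ is within $2$ of that of an unclean layer. Otherwise, $i$ is one of the first two or last two elements of $W$.

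There are therefore at most $9U$ such indices $i$. Those in clean layers have $s_i\le2$. By (7) and (8),
$$\sum_{\substack{i\text{ selected}\\ c_i\text{ not steady}}}s_i\ \le\ 18U+\sum_{L_j\text{ unclean}}s_{i_j}\ =\ O(\Delta).$$

A typical vertex $z\in B$ has at most one steady neighbour on $C$. So either $k_z\le1$, or $z$ is adjacent to a selected vertex that is not steady. Since $d(c_i)=2ws_i$, we get
$$b_1\le b_0+O(w\Delta).$$
Finally, (6) says that $gw\le m-(w\Delta+b_0/2)+12b/g$. The lemma follows. ∎

Since $b\le m$, Lemma 6 gives
$$w\le1.01\,m/g.\tag{9}$$

An atypical vertex has $|s_v-1|\ge\log1.05$, so $s_ve^{1-s_v}$ is bounded away from $1$. After decreasing the absolute constant $\eta$, we may assume that $\eta\le1$ and, by (2), that
$$\sum_{v\in M}d(v)a_v\le w(m-\eta b_2).\tag{10}$$

### 3.5 Removing the error between good vertices

For $z\in V_i$, put $\xi_z=(\rho_z-\rho_i)/2$. This is nonnegative by Lemma 5(a). By (4), $F_z$ is within $O(1/g)$ of $F_{c_i}$, so we can write
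$$F_z=(-1)^ir_z\,\omega(t_i+\tau_z),\qquad\tau_z=O(1).$$
On the two edges from $z$ to $C$,
$$\alpha_{zc_{i\pm1}}=|t_i+\tau_z-t_{i\pm1}|,\qquad\ell_{zc_{i\pm1}}=|t_i-t_{i\pm1}|+\xi_z.$$
Applying (5) to both edges gives $|\tau_z|\le\xi_z+O(1/g)$.

**For every good vertex $z$, replace $\tau_z$ by the nearest point of $[-\xi_z,\xi_z]$.** From now on, $F$ denotes the resulting map.

This leaves every $r_v$ unchanged. It changes $y_{uv}$ and $\alpha_{uv}$ by $O(1/g)$, and only on edges with a good endpoint. Such edges lie in $E_1$ and have $\ell_{uv}\ge0.47$, so (5) remains valid. Property (i) holds by §3.2. Property (ii) follows from (2), (4) and (9).

Now consider an edge between good vertices. By Lemma 5(b), its ends are $z\in V_i$ and $z'\in V_{i+1}$ for some $i$. It satisfies the exact bound
$$\alpha_{zz'}\le t_{i+1}-t_i+\xi_z+\xi_{z'}=\ell_{zz'}.\tag{11}$$

### 3.6 Summation and equality

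By (2) and (11), an edge between good vertices has $\alpha_{uv}^p\le a_u+a_v$. By (2) and (5), every other edge of $E_1$ has
$$\alpha_{uv}^p\le\big(1+O(1/g)\big)(a_u+a_v).$$

There are $b+n-m$ vertices that are not good. The sum of $a_u+a_v$ over all edges meeting them is $O(w(b+n-m))$. Indeed, each such vertex $v$ contributes $d(v)a_v\le w$ itself, and its good neighbours contribute $O(w)$ by Lemma 5(c).

Using (10), we conclude that for some absolute constant $K>0$,
$$\sum_{uv\in E_1}\alpha_{uv}^p\le w\Big(m-\eta b_2+\frac{Kb}{g}\Big)+\sum_{v\notin M}d_M(v)a_v+\frac{Kw(n-m)}{g}.$$
By (9), the last term is at most $0.01\,m(n-m)/g$ for large $g$. By Lemma 6 and the AM–GM inequality, the first term is at most
$$\frac1g\Big(m-\eta b_1+\frac{12b}{g}\Big)\Big(m-\eta b_2+\frac{Kb}{g}\Big)
\le\frac1g\Big(m-\frac{\eta b}{2}+\frac{(K+12)b}{2g}\Big)^2
\le\frac1g\Big(m-\frac{\eta b}{4}\Big)^2.$$
This proves (iii), with strict inequality if $b>0$.

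Suppose that $M=V$ and equality holds in (iii). Then $b=0$, so every vertex is good. By (11), (2) and Lemma 6,
$$\frac{n^2}{g}=\sum_{uv\in E}\alpha_{uv}^p\le w\sum_vs_ve^{1-s_v}\le wn\le\frac{n^2}{g}.$$
Thus every $s_v$ equals $1$. Hence $G$ is $2w$-regular, every $\rho_v$ equals $1$, and $N=g$.

The sets $V_i$ partition $V$, and the neighbourhood of $c_i$ is $V_{i-1}\cup V_{i+1}$. So $|V_{i-1}|+|V_{i+1}|=2w$ for all $i$, which gives $|V_i|=|V_{i+4}|$. As $g$ is odd, all classes have size $w$. By Lemma 5(b) and regularity, $G$ is the balanced blow-up of $C_g$ with these classes. This proves (iv), and completes the proof of Proposition 4. ∎

## 4. Edge deletion: proof of Theorem 1(a)

We use induction on $n$. We may assume that $G$ is not bipartite. Apply Proposition 4 with $p=1$.

Choose $t$ uniformly from $[0.01,0.99]$, and let $S=\{v:r_v>t\}$. By (i), $S$ contains $M$ and all neighbours of $M$. Colour $V$ with two colours, using independent random choices.

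- Choose a uniformly random line through the origin. Colour each $v\in S$ according to the side containing $F_v$.
- Give $G-S$ a colouring with $\operatorname{bip}(G-S)$ monochromatic edges. Exchange its two colours with probability $1/2$.

By induction, $G-S$ has at most $(n-m)^2/g^2$ monochromatic edges.

Let $P_{uv}$ be the probability that $uv$ meets $S$ and is monochromatic. An edge inside $S$ is monochromatic exactly when the line separates $F_u$ from $-F_v$. This has probability $h\alpha_{uv}/\pi=\alpha_{uv}/g$. An edge with exactly one end in $S$ is monochromatic with probability $1/2$. In particular,
$$P_{uv}=\alpha_{uv}/g\qquad(uv\in E_1).$$

Let $uv\in E_2$, and put $r=\min(r_u,r_v)$. Both ends lie in $S$ with probability at most $r/0.98$. Exactly one does with probability at most $|r_u-r_v|/0.98$. If $r\ge0.01$, then Cauchy–Schwarz and (1) give
$$gP_{uv}\le\frac1{0.98}\Big(r\alpha_{uv}+\frac\pi2\cdot\frac{|r_u-r_v|}{h}\Big)
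\le\frac{\sqrt{1+\pi^2/4}}{0.98}\big(1+O(g^{-2})\big)y_{uv}\le1.91\,y_{uv}.$$
If $r<0.01$, the two ends never both lie in $S$. The same final bound then follows from $|r_u-r_v|\le hy_{uv}$.

Summing over the edges and using (ii) and (iii), we get
$$g\sum_{uv\in E}P_{uv}\le\frac{m^2}{g}+1.91\sum_{v\notin M}d(v)a_v+0.01\,\frac{m(n-m)}{g}\le\frac{m^2+1.94\,m(n-m)}{g}.$$
Therefore
$$\operatorname{bip}(G)\le\frac{m^2+1.94\,m(n-m)+(n-m)^2}{g^2}=\frac{n^2-0.06\,m(n-m)}{g^2}\le\frac{n^2}{g^2}.$$

If $\operatorname{bip}(G)=n^2/g^2$, then $m=n$ and equality holds in (iii). By (iv), $G$ is a balanced blow-up of $C_g$. The converse was noted in the introduction. ∎

## 5. The signless Laplacian: proof of Theorem 1(b)

Bipartite graphs have $q=0$, so assume that $G$ is not bipartite. Apply Proposition 4 with
$$p=h\cot(h/2)=2-O(g^{-2}),$$
which lies in $[1,2]$. This exponent is chosen so that
$$4\sin^2(h\alpha/2)\le\sigma_g\,\alpha^p\qquad(0\le h\alpha\le\pi).\tag{12}$$
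To verify (12), view the logarithm of the left side as a function of $\log\alpha$. Its derivative is $h\alpha\cot(h\alpha/2)$, which is decreasing. The function is therefore concave, and (12) is its tangent-line bound at $\alpha=1$.

Define
$$\psi(r)=\min\{\sinh(0.9r),1\},\qquad T(\zeta)=\psi(|\zeta|)\frac{\zeta}{|\zeta|},\qquad T(0)=0.$$
Our test vector is $f_v=T(F_v)$.

We have $\psi(r)=1$ for $r\ge r_0:=\log(1+\sqrt2)/0.9$, and $r_0<0.98$. By (i), $|f_v|=1$ on $M$ and on all neighbours of $M$. So (12) gives
$$|f_u+f_v|^2\le\sigma_g\,\alpha_{uv}^p\qquad(uv\in E_1).\tag{13}$$

The map $T$ is odd and continuous. At a point of modulus $r\notin\{0,r_0\}$, its derivative has operator norm
$$\max\{\psi'(r),\psi(r)/r\}\le0.9\sqrt{1+\psi(r)^2}.$$
For $r<r_0$, this follows from $\sinh x\le x\cosh x$. For $r>r_0$, it follows from $1/r_0<0.9\sqrt2$.

Let $uv\in E_2$. The segment from $F_u$ to $-F_v$ has length $hy_{uv}\le3h$, so $\psi(|\zeta|)$ varies by $O(1/g)$ along it. Integrating the derivative bound gives
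$$|f_u+f_v|^2\le\big(0.81+O(1/g)\big)\big(1+\min\{|f_u|^2,|f_v|^2\}\big)h^2y_{uv}^2.$$
Moreover,
$$h^2y_{uv}^2\le h^2\,3^{2-p}y_{uv}^p=\big(1+O(g^{-2})\big)\sigma_g\,y_{uv}^p.$$
Put $\kappa_v=0.9(1+|f_v|^2)$. By (ii),
$$|f_u+f_v|^2\le\sigma_g(\kappa_ua_u+\kappa_va_v)\qquad(uv\in E_2).\tag{14}$$

Let $Z=\sum_{v\notin M}|f_v|^2$, so that $\sum_v|f_v|^2=m+Z$. Note that $\kappa_v=1.8\ge1$ whenever $d_M(v)>0$. Combining (13), (14), (ii) and (iii),
$$\begin{aligned}
\frac1{\sigma_g}\sum_{uv\in E}|f_u+f_v|^2
&\le\frac{m^2}{g}+\sum_{v\notin M}\kappa_v\,d(v)a_v+0.01\,\frac{m(n-m)}{g}\\
&\le\frac mg\big(m+0.92(n-m)+Z\big)\\
&\le\frac mg(n+Z)\ \le\ \frac ng(m+Z).
\end{aligned}$$
Hence $q(G)\le\sigma_g\,n/g$. Equality forces $m=n$ and equality in (iii). By (iv), $G$ is then a balanced blow-up of $C_g$. ∎

## 6. The adjacency spectrum: proofs of Theorems 2 and 1(c)

*Proof of Theorem 2.* For $x\in\mathbb R_{\ge0}^V$, define
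$$\Psi(x)=\min_U\sum_{uv\in E}x_ux_v\|U_u+U_v\|^2.$$
The minimum is over families of unit vectors $(U_v)_{v\in V}$ in real Euclidean spaces. Dimension $n$ suffices, so the minimum exists. The function $\Psi$ is continuous and homogeneous of degree $2$. We claim that
$$\Psi(x)\le\beta\Big(\sum_vx_v\Big)^2\qquad\text{for all }x\ge0.\tag{15}$$

Let $z$ maximize $\Psi$ on the simplex $\{x\ge0:\sum_vx_v=1\}$, and let $W$ be its support. For $x$ in the simplex with support $W$, put
$$Q_x(f)=\sum_{uv\in E(G[W])}x_ux_v(f_u+f_v)^2,\qquad\mu(x)=\min_{0\ne f\in\mathbb R^W}\frac{Q_x(f)}{\sum_{v\in W}x_vf_v^2}.$$
To prove (15), it suffices to show that $\Psi(z)\le\mu(z)\le\beta$.

*Step 1: $\mu(z)\le\beta$.* Suppose that $x$ is a rational point of the simplex with support $W$. Let $H\in\mathcal F$ be a blow-up of $G[W]$ on $k$ vertices with class sizes $kx_v$.

The signless Laplacian of $H$ preserves the space of vectors that are constant on classes. Its least eigenvalue there is $k\mu(x)$. On the orthogonal complement, its eigenvalues are vertex degrees of $H$. Each degree is the Rayleigh quotient of the indicator vector of a class, and so is at least $k\mu(x)$.

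Thus $q(H)=k\mu(x)$, and $\mu(x)\le\beta$. By continuity, $\mu(z)\le\beta$.

*Step 2: $\Psi(z)\le\mu(z)$.* Fix $f\in\mathbb R^W$, extended by zero to $V$. For small $\varepsilon>0$, put
$$\theta_v=\sqrt{1-\varepsilon f_v^2},\qquad z'_v=\theta_vz_v.$$
Let $(U'_v)$ attain $\Psi(z')$. Add one coordinate to obtain the unit vectors
$$U_v=\big(\theta_vU'_v,\ \sqrt\varepsilon\,f_v\big).$$
They satisfy
$$\|U_u+U_v\|^2=\theta_u\theta_v\|U'_u+U'_v\|^2+(\theta_u-\theta_v)^2+\varepsilon(f_u+f_v)^2.$$
Multiply by $z_uz_v$ and sum over the edges. As $\varepsilon\to0$ with $G$ and $f$ fixed, this gives
$$\Psi(z)\le\Psi(z')+\varepsilon Q_z(f)+O(\varepsilon^2).$$
On the other hand, maximality of $z$ and homogeneity give
$$\Psi(z')\le\Psi(z)\Big(\sum_vz'_v\Big)^2=\Psi(z)\Big(1-\varepsilon\sum_vz_vf_v^2\Big)+O(\varepsilon^2).$$
Comparing first-order terms yields $\Psi(z)\sum_vz_vf_v^2\le Q_z(f)$. This proves Step 2, and hence (15).

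Now let $x$ be a nonnegative unit eigenvector for $\lambda_1$, and let $(U_v)$ attain $\Psi(x)$. Then
$$\lambda_1=2\sum_{uv\in E}x_ux_v.$$
Since $\sum_v\|x_vU_v\|^2=1$, the Rayleigh principle, applied in each coordinate, gives
$$\lambda_n\le2\sum_{uv\in E}x_ux_v\langle U_u,U_v\rangle.$$
Adding these and using (15) and Cauchy–Schwarz, we obtain
$$\lambda_1+\lambda_n\le\Psi(x)\le\beta\Big(\sum_vx_v\Big)^2\le\beta n.\qquad∎$$

*Proof of Theorem 1(c).* The class of graphs of odd girth at least $g$ is closed under induced subgraphs and blow-ups. By Theorem 1(b), Theorem 2 applies with $\beta=\sigma_g/g$. This gives the inequality.

If equality holds, then $(\sum_vx_v)^2=n$, so $x$ is constant and $G$ is regular. Hence $q(G)=\lambda_1+\lambda_n=\sigma_g\,n/g$. By Theorem 1(b), $G$ is a balanced blow-up of $C_g$. ∎
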